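\documentclass[12pt,twoside,reqno]{amsart}

\usepackage{amsmath, amssymb, amsthm, enumitem}
\usepackage{hyperref}

\newcommand{\IR}{\mathbb{R}}
\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\IF}{\mathbb{F}}
\newcommand{\IE}{\mathbb{E}}
\newcommand{\IP}{\mathbb{P}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\XX}{\mathcal{X}}
\newcommand{\tf}{\mathfrak{t}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\td}[1]{\widetilde{#1}}
\DeclareMathOperator{\Rm}{Rm}
\newcommand{\rrm}{r_{\Rm}}

\newtheorem{Theorem}[equation]{Theorem}
\newtheorem{Corollary}[equation]{Corollary}
\newtheorem{Proposition}[equation]{Proposition}
\newtheorem{Lemma}[equation]{Lemma}
\newtheorem{Claim}[equation]{Claim}
\theoremstyle{remark}
\newtheorem{Example}[equation]{Example}
\numberwithin{equation}{section}

\title[The fundamental group of ancient Ricci flows]{The fundamental group of ancient Ricci flows with unbounded curvature or singularities}
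\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a non-collapsed, ancient Ricci flow with complete time-slices has finite fundamental group, without any assumption on its curvature.
The same is true for the regular part of the spacetime of any non-collapsed, ancient, singular limit of Ricci flows, and hence for every blow-up limit at a finite-time singularity.
In both cases the order is at most $\exp(-\NN(\infty))$.
For finitely generated groups we also determine the exact rate of collapse at which finiteness breaks down.
\end{abstract}

\maketitle

\section{Introduction}
The blow-up limits of a Ricci flow at a finite-time singularity are non-collapsed, ancient flows, so their topology restricts the ways in which a manifold can degenerate.
Bamler \cite{Bam21} showed that such a flow has finite fundamental group if it is smooth, has complete time-slices and has bounded curvature on compact time-intervals.
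These assumptions do not cover all blow-up limits.
The limits constructed in \cite{Bam20a, Bam23, Bam20b} may be singular, and even the smooth ones come with no curvature bound.
An extension to singular flows is anticipated, but not carried out, in \cite{Bam21}.

In this paper we remove the curvature bound and we treat singular limits.
The main difficulty is that the argument of \cite{Bam21} needs heat kernel estimates on the universal cover.
The universal cover of the regular part of a singular flow is incomplete, could have infinitely many sheets and is not given as a limit of smooth flows.
We will show that it nevertheless satisfies a gradient estimate, and that the remaining estimates follow from this one.
For smooth flows with finitely generated fundamental group, we also replace the non-collapsing condition by an optimal growth condition on the entropy.

Among earlier results, the closest one after \cite{Bam21} is due to Yokota \cite{Yok09}.
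He proved finiteness for complete ancient flows with Ricci curvature bounded from below and positive asymptotic reduced volume.
Manifolds with non-negative Ricci curvature and Euclidean volume growth were treated by Li \cite{Li86} and Anderson \cite{And90}, and smooth shrinking solitons by Wylie \cite{Wyl08}.
For singular K\"ahler-Ricci shrinkers, where algebraic methods are available, see Hallgren and Zhang \cite{HZ26}.
\bigskip

We will consider a Ricci flow spacetime $(\MM, \tf, \partial_\tf, g)$ with $n$-dimensional time-slices $\MM_t$, over an interval $I$ that has no minimum.
It will be of one of the following two types.
\begin{enumerate}
\item[(C)] $\MM = M \times I$, where $M$ is connected and $(g_t)_{t \in I}$ is a Ricci flow with \emph{complete} time-slices.
\item[(S)] $\MM = \RR \subset \XX_{<0}$ is the regular part of a possibly \emph{singular} limit as in \cite[Subsection~2.1]{Bam20b}.
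So $(\XX, (\nu_{x_\infty;t}))$ is the $\IF$-limit of pointed, compact Ricci flows $(M_i, (g_{i,t})_{t \in (-T_i,0]}, (x_i,0))$ with $\NN_{x_i,0}(\tau_0) \geq -Y_0$ for some fixed $\tau_0, Y_0$, and $I = (-\lim T_i, 0)$.
\end{enumerate}
In case (S) the time-slices of $\RR$ are connected \cite[Theorem~2.4]{Bam20b}, so $\MM$ is connected in both cases.
We call $\MM$ \emph{ancient} if $\inf I = -\infty$.
Let $K$ be the minimal heat kernel of $\MM$.
For $x \in \MM_t$ and $s = t - \tau \in I$, $\tau > 0$, we write
\[ d\nu_{x;s} = K(x;\cdot) \, dg_s = (4\pi\tau)^{-n/2} e^{-f} dg_s, \qquad \NN_x(\tau) = \int_{\MM_s} f \, d\nu_{x;s} - \frac n2 . \]
We will see that the pointed Nash entropy $\NN_x(\tau)$ is finite, and that in case (S) these objects agree with those of \cite{Bam20b}.
Perelman's entropy $\mu(g,\tau)$ is defined using compactly supported test functions.

Our first theorem removes the curvature assumption from \cite[Theorem~1.1]{Bam21}.
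Each of the three definitions of non-collapsing given there implies one of its two hypotheses.

\begin{Theorem} \label{Thm_complete}
Let $(M, (g_t)_{t \leq 0})$ be an ancient Ricci flow with complete time-slices and let $Y < \infty$.
Suppose that
\[ \limsup_{\tau \to \infty} \NN_x(\tau) \geq -Y \]
for some $x \in M \times \IR_{\leq 0}$, or that
\[ \liminf_{\tau \to \infty} \mu(g_{-\tau}, \tau) \geq -Y. \]
Then $\pi_1(M)$ is finite and $\# \pi_1(M) \leq e^Y$.
\end{Theorem}

The second theorem concerns singular flows.
On an ancient limit $\XX$, the quantity $\NN(\infty) := \lim_{\tau \to \infty} \NN_x(\tau) \in [-\infty,0]$ exists and does not depend on $x \in \XX$, by \cite[Corollary~5.11]{Bam20a} and \cite[Theorem~2.10]{Bam20b}.

\begin{Theorem} \label{Thm_singular}
Let $\XX$ be an ancient limit as in \textup{(S)} with $\NN(\infty) > -\infty$, and let $\RR$ be its regular part.
Then $\pi_1(\RR)$ is finite and
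\[ \# \pi_1(\RR) \leq \exp \big({-\NN(\infty)} \big). \]
The same bound holds for $\pi_1(\RR_{<t})$, for every $t < 0$.
\end{Theorem}

Here $\RR$ is a spacetime.
If all of its worldlines exist for all negative times, then $\pi_1(\RR)$ is the fundamental group of each time-slice $\RR_t$.
If the topology changes in time, then the theorem bounds the image of $\pi_1(\RR_t)$ in $\pi_1(\RR)$, and we make no claim about $\pi_1(\RR_t)$ itself.

Together, the two theorems apply to all singularity models.

\begin{Corollary} \label{Cor_blowup}
Let $(M', (g'_t)_{t \in [0,T)})$, $T < \infty$, be a Ricci flow on a compact manifold.
Consider its parabolic rescalings by factors $\la_i \to \infty$ at arbitrary points $(x_i,t_i)$ with $t_i \to T$.
Then the regular part of any $\IF$-limit, as well as any smooth ancient limit with complete time-slices, has a fundamental group of order at most $\exp(-\mu(g'_0,T))$.
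\end{Corollary}

\begin{Example}
The constant flow on $\IR^4/\{\pm 1\}$ is a limit of rescaled Ricci flat Kummer surfaces.
It has $\NN(\infty) = -\log 2$ and $\pi_1(\RR) \cong \IZ_2$, so the bound in Theorem~\ref{Thm_singular} is attained.
\end{Example}

\begin{Example} \label{Ex_codim2}
The constant flow on $\IR^n \setminus \IR^{n-2}$ has the Euclidean heat kernel, so $\NN \equiv 0$, but its fundamental group is $\IZ$.
Hence Theorem~\ref{Thm_singular} does not extend to all incomplete flows, even to those whose missing part is invisible to the heat kernel.
\end{Example}

Both theorems follow from a formula for the order, which extends \cite[Corollary~1.8]{Bam21}.
It needs no bound on the entropy at infinity, so it gives a necessary and sufficient condition for finiteness.
We denote quantities on the universal cover $\pi : \td\MM \to \MM$ by a tilde.

\begin{Theorem} \label{Thm_order}
Let $\MM$ be ancient and of type \textup{(C)} or \textup{(S)}, and let $x = \pi(\td x) \in \MM$.
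Then $\td\NN_{\td x}(\tau) \leq 0$ for all $\tau > 0$ and
\[ \# \pi_1(\MM) = \lim_{\tau \to \infty} \exp \big( \td\NN_{\td x}(\tau) - \NN_x(\tau) \big) \in [1,\infty]. \]
\end{Theorem}

The last theorem is a quantitative version at a single scale, for which the flow need not be ancient.
For $x \in \MM_t$ and $\alpha \in \pi_1(\MM,x)$, let $|\alpha| \in [0,\infty]$ be the infimum of the lengths of the loops in $\MM_t$ that are based at $x$ and represent $\alpha$.

\begin{Theorem} \label{Thm_scale}
Let $\MM$ be of type \textup{(C)} or \textup{(S)} and suppose that $[t-\tau,t] \subset I$, $\tau > 0$.
Then for every $x \in \MM_t$
\begin{equation} \label{eq_theta}
 \sum_{\alpha \in \pi_1(\MM,x)} \exp \Big( {-\frac{|\alpha|^2}{4\tau}} \Big) \leq \exp \big({-\NN_x(\tau)} \big).
\end{equation}
Moreover, if $\gamma : \IR/\IZ \to \MM_t$ is a smooth loop of constant speed $L$ that has infinite order in $\pi_1(\MM)$, then
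\begin{equation} \label{eq_length}
 L \geq \sqrt{4\pi e \tau} \, \exp \bigg( \int_0^1 \NN_{\gamma(a)}(\tau) \, da \bigg).
\end{equation}
\end{Theorem}

As a consequence, the entropy may be allowed to diverge at any rate that is slower than that of a circle.
This is a parabolic counterpart of a result of Anderson \cite{And90}.

\begin{Corollary} \label{Cor_threshold}
Let $(M, (g_t)_{t \leq 0})$ be an ancient Ricci flow with complete time-slices such that for some $x \in M \times \IR_{\leq 0}$
\begin{equation} \label{eq_threshold}
 \limsup_{\tau \to \infty} \big( \NN_x(\tau) + \tfrac12 \log \tau \big) = \infty.
\end{equation}
Then every finitely generated subgroup of $\pi_1(M)$ is finite.
In particular, $\pi_1(M)$ is finite if $M$ is compact or has finite topological type.
\end{Corollary}

\begin{Example}
For the product of $\IR^{n-1}$ with a circle of length $L$ we have $\sqrt{4\pi e\tau} \exp(\NN_x(\tau)) \to L$.
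So the condition \eqref{eq_threshold} and the constant in \eqref{eq_length} are both optimal.
The product of a circle with a shrinking round sphere shows that \eqref{eq_threshold} is also optimal among compact flows.
\end{Example}

We do not know whether \eqref{eq_threshold} implies that $\pi_1(M)$ is finite for every non-compact $M$.
This is a question of finite generation, analogous to Milnor's conjecture for non-negative Ricci curvature, which is false in general \cite{BNS25}.
\bigskip

\section{Proofs}
Write $\square = \partial_\tf - \triangle$.
We denote by $(\xi_\tau)_{\tau \geq 0}$ the Brownian motion on $\MM$, that is, the minimal diffusion with generator $-\square$, and by $\IP_x, \IE_x$ the probability and expectation for $\xi_0 = x \in \MM_t$.
It runs backwards in time, and $\xi_\tau$ has the law $\nu_{x;t-\tau}$.
If $w$ is smooth and $\theta$ is a stopping time up to which $\xi$ stays in a fixed compact set, then Dynkin's formula states that
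\begin{equation} \label{eq_Dynkin}
 \IE_x \, w(\xi_\theta) = w(x) - \IE_x \int_0^\theta \square w (\xi_\tau) \, d\tau .
\end{equation}
The Brownian motion on a covering space is the lift of $\xi$.
We use the same letter for a function on $\MM$ and its pull-back to a covering space.

The two types of flows enter the proofs only through the following proposition.
Assertion (c) is the one that fails in Example~\ref{Ex_codim2}.

\begin{Proposition} \label{Prop_tame}
Let $\MM$ be of type \textup{(C)} or \textup{(S)} and let $[s,t] \subset I$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item $\nu_{x;s}$ is a probability measure for all $x \in \MM_t$.
\item $K(x;\cdot)$ is bounded on $\MM_{[s,s']}$ for all $x \in \MM_t$ and $s' \in [s,t)$.
\item If $u$ is a smooth solution to $\square u = 0$ on any covering space of $\MM_{[s,t]}$ and $|u| \leq 1$, then $(t - s) |\nabla u|^2 \leq 1$ at time $t$.
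\end{enumerate}
\end{Proposition}

\begin{proof}
We begin with a Bernstein-type computation, which is used in both cases.
Let $u$ be as in (c), let $\eta$ be a smooth function with values in $[0,1]$ and set
\[ \sigma := \tf - s, \qquad F := \sigma \eta^2 |\nabla u|^2 + u^2 + 1. \]

\begin{Claim} \label{Cl_Bernstein}
Wherever $\sigma (26 |\nabla \eta|^2 + \square \eta^2) \leq \frac12$, we have $\square F \leq 0$ and $\square F^{3/4} \leq 0$.
\end{Claim}

\begin{proof}
Set $a := \eta |\nabla^2 u|$ and $b := |\nabla \eta| \, |\nabla u|$.
Since $\square |\nabla u|^2 = -2|\nabla^2 u|^2$ and $\square u^2 = -2|\nabla u|^2$,
\[ \square F \leq -|\nabla u|^2 + \sigma \big( {-2a^2} + 8ab + |\nabla u|^2 \, \square \eta^2 \big). \]
We also have $\frac12 |\nabla F| \leq \sigma \eta |\nabla u| (a+b) + |u| \, |\nabla u|$.
So the Cauchy-Schwarz inequality and the bound $\sigma \eta^2 |\nabla u|^2 + 2u^2 \leq F$ give
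\[ \frac{|\nabla F|^2}{4F} \leq \sigma (a+b)^2 + \frac12 |\nabla u|^2. \]
Adding these inequalities and using $-a^2 + 10ab + b^2 \leq 26 b^2$, we obtain
\[ \frac43 F^{1/4} \square F^{3/4} = \square F + \frac{|\nabla F|^2}{4F} \leq \Big( {-\frac12} + \sigma \big(26 |\nabla \eta|^2 + \square \eta^2 \big) \Big) |\nabla u|^2 . \qedhere \]
\end{proof}

Fix a smooth, non-increasing function $\omega : \IR \to [0,1]$ with $\omega \equiv 1$ on $(-\infty, \frac12]$ and $\omega \equiv 0$ on $[1,\infty)$.
We will take $\eta = \omega(\rho/A)$ for a large constant $A$ and a function $\rho \geq 0$ that satisfies $|\nabla \rho| \leq 1$ and $\square \rho \geq 0$ on $\{ \rho \geq A/2 \}$.
Then
\begin{equation} \label{eq_eta}
 |\nabla \eta|^2 \leq C A^{-2}, \qquad \square \eta^2 \leq C A^{-2},
\end{equation}
so Claim~\ref{Cl_Bernstein} applies everywhere for large $A$.
To prove (c), it suffices to show that $F \leq 2$ at time $t$ and to let $A \to \infty$.
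\medskip

\textit{Case \textup{(C)}.}
Assertion (a) is the non-explosion theorem of Kuwada and Philipowski \cite[Theorem~1]{KP11}.
For (b), recall that $R \geq -C$ on $M \times [s,t]$ by \cite{Che09}, since the flow exists before time $s$.
The function $K(x;\cdot)$ is the increasing limit of the Dirichlet kernels $K_j(x;\cdot)$ of an exhaustion of $M$.
These are uniformly bounded on the side and the bottom of a small cylinder $B \times [t-\eps,t]$ around $x$.
The maximum principle for the conjugate heat equation then bounds them uniformly on the complement of this cylinder in $M \times [s,t]$.

For (c), note that each component of a covering space again has complete time-slices.
Fix a point $p$ in it and let $\rho := d_{\tf}(p,\cdot) + C_0 \sigma$.
The sublevel sets of $\rho$ are compact, because closed balls at any one time are compact and the metrics at nearby times are uniformly close on them.
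By \cite[Lemma~8.3(a)]{Per02}, which only needs a curvature bound on the unit balls around $p$, we can choose $C_0$ such that $\square \rho \geq 0$ in the barrier sense outside these balls.
We have $F \leq 2$ wherever $\sigma \eta = 0$.
If $F - \eps \sigma$ exceeded $2$ somewhere, for some $\eps > 0$, then it would attain its maximum at a point where $\sigma \eta > 0$.
After replacing $\rho$ by a smooth upper barrier at this point, we would get $\square F \geq \eps$, contradicting Claim~\ref{Cl_Bernstein}.
So $F \leq 2$.
\medskip

\textit{Case \textup{(S)}.}
By \cite[Theorem~2.4(b),(d)]{Bam20b}, the singular part of each time-slice has measure zero, and every bounded solution to the heat equation on $\RR_{[s,0)}$ is given by integrating its initial values against the conjugate heat kernel measures of $\XX$.
Applying this to minimal solutions shows that these measures agree with ours.
This proves (a).

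By \cite[Theorem~2.5]{Bam20b} and \cite[Theorem~9.31]{Bam23}, there are time-preserving embeddings $\psi_i$ of an exhaustion of $\RR$ into $M_i \times (-T_i,0]$ under which the flows and their heat kernels converge locally smoothly.
The kernels based at $(x_i,0)$ converge to the positive density $K(x_\infty;\cdot)$.
By \cite[Proposition~5.2, Corollary~5.11]{Bam20a}, the Nash entropies at any fixed scale are bounded, uniformly in $i$, on any fixed $P^*$-parabolic neighborhood of $(x_i,0)$.
So the bound $K \leq C \tau^{-n/2} e^{-\NN}$ of \cite[Theorem~7.1]{Bam20a} passes to the limit and proves (b).

It remains to prove (c).
After parabolic rescaling we may assume that $s - 10 \in I$.
On $M_i$, let $\rrm(y,t')$ be the supremum of all $r > 0$ such that $|{\Rm}| \leq r^{-2}$ on $B(y,t',r) \times ([t'-r^2,t'+r^2] \cap (-T_i,0])$.
Define $r : \RR \to (0,1]$ by
\[ r(y) := \min \Big\{ 1, \, \limsup_{i \to \infty} \rrm(\psi_i(y)) \Big\}, \]
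and let $P_y$ be the backward parabolic neighborhood of $y$ of radius $r(y)/2$ and duration $r^2(y)/4$.
By \cite[Theorem~9.58]{Bam23} (see also \cite[Lemma~15.16]{Bam20b}), $P_y$ is unscathed, so it is a relatively compact product domain in $\RR$, and $|{\Rm}| \leq r^{-2}(y)$ on it.
Furthermore,
\begin{equation} \label{eq_r_comp}
 r \leq C(n) \, r(y) \qquad \text{on} \quad P_y.
\end{equation}
Indeed, if this failed at some point for a large $C(n)$, then $r(y) < 1$, and distance distortion estimates would give $\rrm(\psi_i(y)) \geq 2r(y)$ for infinitely many $i$.

\begin{Claim} \label{Cl_rho}
There is a smooth function $\rho \geq 0$ on $\RR_{(s-2,0)}$ with $\square \rho = 0$ and $|\nabla \rho| \leq 1$ such that for all $A < \infty$
\[ \int_{s-1}^t \int_{\RR_{t'} \cap \{ \rho \leq 4A \}} r^{-7/2} \, d\nu_{x_\infty;t'} \, dt' < \infty . \]
\end{Claim}

\begin{proof}
Let $(z_i,s-2)$ be an $H_n$-center of $(x_i,0)$ (see \cite[Definition~3.10]{Bam20a}) and let $\rho_i$ be the solution to the heat equation on $M_i \times [s-2,0]$ with initial values $d_{s-2}(z_i,\cdot)$.
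Then $|\nabla \rho_i| \leq 1$ and
\[ \int_{M_i} \rho_i \, d\nu_{x_i,0;t'} = \rho_i(x_i,0) \leq \sqrt{H_n(2-s)}. \]
Since $K(x_\infty;\cdot) > 0$, the functions $\rho_i \circ \psi_i$ are locally uniformly bounded.
So a subsequence converges locally smoothly to a function $\rho$.

The value of $\rho_i$ at a point $y$ is the $W_1$-distance between $\delta_{z_i}$ and $\nu_{y;s-2}$.
So $\{ \rho_i \leq 4A+1 \}$ lies in a $P^*$-parabolic neighborhood of $(x_i,0)$ of fixed size.
By \cite[Theorem~9.11]{Bam20a}, it can be covered by a bounded number of $P^*$-parabolic balls of radius $1$ centered in it.
By \cite[Theorem~2.28]{Bam20b}, the spacetime integral of $\rrm^{-q}$, $0 < q < 4$, over such a ball is bounded in terms of $q$ and the Nash entropy at its center.
As the densities of $\nu_{x_i,0;t'}$ are uniformly bounded for $t' \in [s-1,t]$, we obtain
\[ \int_{s-1}^t \int_{\{ \rho_i(\cdot,t') \leq 4A+1 \}} \big( 1 + \rrm^{-7/2} \big) \, d\nu_{x_i,0;t'} \, dt' \leq C \]
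with $C$ independent of $i$.
The claim follows from Fatou's lemma.
\end{proof}

We use this function $\rho$ to define $\eta$ and $F$, for a fixed large $A$.
Let $V := r^{-7/2}$ on $\{ \rho \leq 4A \}$ and $V := 0$ elsewhere.
The next claim bounds $F$, which lives on the covering space, by a quantity on $\RR$.
Its idea is that of the hitting estimate of Choi and Haslhofer \cite{CH21}.

\begin{Claim} \label{Cl_domination}
There is a constant $C$ such that at every point over $y \in \RR_{[s,t]}$
\[ F^{3/4} \leq C + C \, \IE_y \int_0^1 V(\xi_\tau) \, d\tau . \]
\end{Claim}

\begin{proof}
If $\rho(y) \geq A$, then $F \leq 2$, so assume that $\rho(y) < A$.
Pull back $u$ via the exponential map to a ball of radius $c(n) r(y)$ and extend along worldlines.
The interior gradient estimate gives $|\nabla u|^2 \leq C (r^{-2}(y) + \sigma^{-1})$ at every point over $y$.
Hence $F^{3/4} \leq C r^{-3/2}(y)$ there.

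By the curvature bound on $P_y$, there is a dimensional constant $c \in (0,1)$ such that $\IP_y(\xi_\tau \in P_y) \geq \frac12$ for $\tau \leq c r^2(y)$.
By \eqref{eq_Dynkin} and Fatou's lemma we have $\IE_y \, \rho(\xi_\tau) \leq \rho(y) < A$, so $\IP_y (\rho(\xi_\tau) > 4A) \leq \frac14$.
Together with \eqref{eq_r_comp}, this shows that $\IE_y V(\xi_\tau) \geq c' r^{-7/2}(y)$ for $\tau \leq c r^2(y)$.
Integrating over these $\tau$ proves the claim.
\end{proof}

Consider the random variable $Z := \int_0^{t-s+1} V(\xi_\tau) \, d\tau$.
By the reproduction formula, $\int_{\RR_t} \IE_x Z \, d\nu_{x_\infty;t}(x)$ equals the integral in Claim~\ref{Cl_rho}.
So $\IE_x Z < \infty$ for a dense set of points $x \in \RR_t$.
Fix such a point and a lift $\hat x$ of it, and let $\hat\xi$ be the lift of $\xi|_{[0,t-s]}$ starting at $\hat x$.
Let $\theta_j$ be the minimum of $t-s$ and the exit time of $\hat\xi$ from the $j$-th set of an exhaustion of the covering space.
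By (a), we have almost surely $\theta_j = t-s$ for large $j$.
By Claim~\ref{Cl_domination} and the strong Markov property,
\[ F^{3/4}(\hat\xi_{\theta_j}) \leq C + C \, \IE_x [ Z \mid \mathcal{F}_{\theta_j} ], \]
where $(\mathcal{F}_\tau)$ is the filtration of $\xi$.
So the left-hand sides are uniformly integrable.
Claim~\ref{Cl_Bernstein} and \eqref{eq_Dynkin} now give
\[ F^{3/4}(\hat x) \leq \lim_{j \to \infty} \IE_x \, F^{3/4}(\hat\xi_{\theta_j}) = \IE_x \, F^{3/4}(\hat\xi_{t-s}) \leq 2^{3/4}. \]
By continuity, $F \leq 2$ everywhere at time $t$.
\end{proof}
\bigskip

Call a Ricci flow spacetime \emph{tame} if it satisfies the assertions of Proposition~\ref{Prop_tame} for all $[s,t] \subset I$.
This property is preserved by restriction to $\{ \tf < t \}$.
It also passes to covering spaces: (a) because paths lift, (b) because the kernel of the cover is bounded by that of the base, and (c) because a cover of a cover is a cover.

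The next lemma is obtained by a familiar semigroup argument; see \cite[Sections~5.5, 5.6]{BGL14}.
For compact flows, \eqref{eq_Fisher} is contained in \cite[Proposition~4.2]{Bam20a}.
The bound \eqref{eq_KL} is the dual form of Wang's log-Harnack inequality \cite{Wan10}, which was extended to complete, evolving metrics by Cheng \cite{Che17}.

\begin{Lemma} \label{Lem_information}
Let $\MM$ be tame, $x \in \MM_t$ and $s = t - \tau \in I$.
Then for all $v \in T_x \MM_t$
\begin{equation} \label{eq_Fisher}
 \int_{\MM_s \cap \{ K(x;\cdot) > 0 \}} \frac{(\partial_v K(x;\cdot))^2}{K(x;\cdot)} \, dg_s \leq \frac{|v|^2}{2\tau}.
\end{equation}
If $x'$ is joined to $x$ by a curve of length $L$ in $\MM_t$, then $\nu_{x;s}$ is absolutely continuous with respect to $\nu_{x';s}$ and
\begin{equation} \label{eq_KL}
 \int_{\MM_s} \log \frac{K(x;\cdot)}{K(x';\cdot)} \, d\nu_{x;s} \leq \frac{L^2}{4\tau}.
\end{equation}
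\end{Lemma}

\begin{proof}
For a bounded, measurable function $\phi$ on $\MM_s$, write $Q\phi(y) := \int \phi \, d\nu_{y;s}$.
Suppose first that $\inf \phi > 0$ and let $u := Q\phi$ and $s' \in (s,t)$.
The function
\[ w := (\tf - s') \frac{|\nabla u|^2}{u} + u \log u \]
is bounded on $\MM_{[s',t]}$ by (c), and $\square w = -2 (\tf - s') u |\nabla^2 \log u|^2 \leq 0$.
By \eqref{eq_Dynkin}, (a) and Jensen's inequality,
\[ w(x) \leq \int u \log u \, d\nu_{x;s'} \leq Q(\phi \log \phi)(x). \]
Letting $s' \searrow s$, we find that on $\MM_t$
\begin{equation} \label{eq_reverse_LS}
 \tau \frac{|\nabla Q\phi|^2}{Q\phi} \leq Q(\phi \log \phi) - Q\phi \, \log Q\phi .
\end{equation}

Replacing $\phi$ by $1 + \eps \phi$ and letting $\eps \to 0$ gives $2\tau |\nabla Q\phi|^2 \leq Q(\phi^2)$ for all bounded $\phi$.
Take $\phi = \partial_v K(x;\cdot) / K(x;\cdot)$ on a compact subset of $\{ K(x;\cdot) > 0 \}$ and $\phi = 0$ elsewhere.
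If $J$ is the integral in \eqref{eq_Fisher} over this subset, then we get $2\tau J^2 \leq |v|^2 J$.
This proves \eqref{eq_Fisher}.

Next, let $\beta : [0,1] \to \MM_t$ be a curve of constant speed $L$ from $x$ to $x'$, let $h$ be a bounded, measurable function on $\MM_s$ and set
\[ \Psi(a) := a^{-1} \log Q(e^{ah})(\beta(a)), \qquad G(a) := a^{-1} |\nabla \log Q(e^{ah})|(\beta(a)). \]
By \eqref{eq_reverse_LS} we have $\Psi' \geq \tau G^2 - LG \geq -L^2/4\tau$.
Since $\Psi(a) \to Qh(x)$ as $a \searrow 0$, it follows that
\[ \int h \, d\nu_{x;s} - \log \int e^h \, d\nu_{x';s} \leq \frac{L^2}{4\tau}. \]
The supremum of the left-hand side over all $h$ is the relative entropy in \eqref{eq_KL}.
\end{proof}

On a tame spacetime, $f$ is bounded from below by (b), so $\NN_x(\tau)$ is defined as an element of $(-\infty,\infty]$.
We now bound it from above.
The proof is a localized form of Bamler's observation that the Nash entropy is a subsolution to the heat equation in its basepoint \cite[Theorem~5.9]{Bam20a}.
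It does not use Perelman's monotonicity formula.

\begin{Proposition} \label{Prop_Nash}
If $\MM$ is tame, $x \in \MM_t$ and $t - \tau \in I$, then $\NN_x(\tau) \leq 0$.
\end{Proposition}

\begin{proof}
Let $\Omega_1 \Subset \Omega_2 \Subset \ldots$ be an exhaustion of $\MM$ by open sets containing $x$, let $\theta_j$ be the exit time of $\xi$ from $\Omega_j$ and set
\[ e_j(\tau) := \IE_x \Big[ \log \frac{\tau}{\tau - \theta_j} \, ; \, \theta_j < \tau \Big]. \]
If $t - \tau_1 \in I$, then $\int_0^{\tau_1} e_j(\tau) \, d\tau \leq \tau_1 \IP_x(\theta_j < \tau_1)$, which tends to $0$ by (a).
So $\liminf_{j} e_j(\tau) = 0$ for almost every $\tau$.
By (a), (b) and Fatou's lemma, $\NN_x(\tau)$ is lower semi-continuous in $\tau$.
It therefore suffices to show that for all $\tau$ and $j$
\begin{equation} \label{eq_Nash_goal}
 \IE_x \Big[ f(\xi_\tau) - \frac n2 \, ; \, \theta_j \geq \tau \Big] \leq \frac n2 e_j(\tau),
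\end{equation}
because the left-hand side converges to $\NN_x(\tau)$ as $j \to \infty$.

Fix $\tau$ and $j$.
Let $s := t - \tau$, let $\eps > 0$ be small and set $\theta := \min \{ \theta_j, \tau - \eps \}$.
Let $\varphi(a) := a \log a - a + 1 \geq 0$ and define
\[ D(z) := \int_{\MM_s} \varphi \Big( \frac{K(z;y)}{K(x;y)} \Big) \, d\nu_{x;s}(y) \in [0,\infty], \qquad z \in \MM_{(s,t]}. \]

\begin{Claim} \label{Cl_D_upper}
$\IE_x \, D(\xi_\theta) \leq \frac n2 \IP_x(\theta_j > \tau - \eps) \log (\tau/\eps) + \frac n2 e_j(\tau)$.
\end{Claim}

\begin{proof}
Fix $y \in \MM_s$ with $k := K(x;y) > 0$.
Apply \eqref{eq_Dynkin} to the function $k \varphi ( (K(\cdot;y) + \delta)/k )$ and let $\delta \searrow 0$.
As $\varphi(1) = 0$ and $\varphi''(a) = 1/a$, this gives
\[ \IE_x \, k \varphi \Big( \frac{K(\xi_\theta;y)}{k} \Big) \leq \IE_x \int_0^\theta \frac{|\nabla K|^2}{K} (\xi_{\tau'};y) \, d\tau'. \]
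Here the gradient is taken in the first variable, and the integrand is understood to be zero where $K$ vanishes.
Integrating over $y$ and using \eqref{eq_Fisher}, we obtain
\[ \IE_x \, D(\xi_\theta) \leq \IE_x \int_0^\theta \frac{n \, d\tau'}{2(\tau - \tau')} = \frac n2 \, \IE_x \log \frac{\tau}{\tau - \theta}. \qedhere \]
\end{proof}

\begin{Claim} \label{Cl_D_lower}
Let $\delta > 0$.
If $\eps$ is small enough, then for $\nu_{x;s+\eps}$-almost every $z \in \Omega_j \cap \MM_{s+\eps}$
\[ D(z) \geq -\frac n2 - \frac n2 \log (4\pi\eps) - \log \big( K(x;z) + \delta \big) - \delta. \]
\end{Claim}

\begin{proof}
By the reproduction formula, $\nu_{z;s}$ is absolutely continuous with respect to $\nu_{x;s}$ for almost every $z$.
Then $D(z)$ is the relative entropy of these measures, so for every bounded function $q$ on $\MM_s$
\[ D(z) \geq -\frac1{4\eps} \int q \, d\nu_{z;s} - \log \int e^{-q/4\eps} \, d\nu_{x;s}. \]
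For small $\eps$, the worldline through $z$ meets $\MM_s$ in a point $z'$ that lies in a fixed compact set.
Let $r_0 > 0$ be smaller than the injectivity radius on this set.
Take $q := \chi(d_s^2(z',\cdot))$, where $\chi$ is smooth, non-decreasing, equal to the identity near $0$ and constant on $[r_0^2,\infty]$.
Extend $q$ to $\MM_{[s,s+\eps]}$ along the worldlines through $B(z',r_0)$, and by the same constant elsewhere.
Since $q(z) = 0$ and $\triangle q(z') = 2n$, \eqref{eq_Dynkin} gives $\int q \, d\nu_{z;s} = 2n\eps + o(\eps)$.
A computation in normal coordinates gives
\[ \int e^{-q/4\eps} \, d\nu_{x;s} = (4\pi\eps)^{n/2} \big( K(x;z) + o(1) \big), \]
because the complement of $B(z',r_0)$ contributes at most $e^{-c/\eps}$.
Both error terms are uniform in $z$.
\end{proof}

We apply Claim~\ref{Cl_D_lower} on the event $\{ \theta_j > \tau - \eps \}$ and use $D \geq 0$ on its complement.
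When we insert this into Claim~\ref{Cl_D_upper}, the terms involving $\log \eps$ cancel and we get
\[ \IE_x \Big[ {-\frac n2} - \frac n2 \log(4\pi\tau) - \log \big( K(x;\xi_{\tau-\eps}) + \delta \big) \, ; \, \theta_j > \tau - \eps \Big] \leq \frac n2 e_j(\tau) + \delta. \]
Now let $\eps \searrow 0$, using bounded convergence, and then $\delta \searrow 0$, using monotone convergence.
This yields \eqref{eq_Nash_goal}.
\end{proof}
\bigskip

We can now prove the theorems.
In the next two proofs, $\MM$ may be any connected, tame spacetime.
Fix $x = \pi(\td x) \in \MM_t$, let $s = t - \tau$ and let $\Gamma := \pi_1(\MM,x)$ act on $\td\MM$ by deck transformations.
As $\pi_* \td\nu_{\td x;s} = \nu_{x;s}$, we have $K(x;\pi(y)) = \sum_{\alpha \in \Gamma} \td K(\alpha.\td x;y)$ for almost every $y \in \td\MM_s$.
Proposition~\ref{Prop_Nash} applies to $\MM$ and to $\td\MM$.
So both entropies are finite, $\td\NN_{\td x}(\tau) \leq 0$, and
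\begin{equation} \label{eq_difference}
 \td\NN_{\td x}(\tau) - \NN_x(\tau) = \int_{\td\MM_s} \log \Big( \sum_{\alpha \in \Gamma} h_\alpha \Big) \, d\td\nu_{\td x;s}, \qquad h_\alpha := \frac{\td K(\alpha.\td x;\cdot)}{\td K(\td x;\cdot)}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{Thm_order}.]
Since $\int h_\alpha \, d\td\nu_{\td x;s} \leq 1$, Jensen's inequality shows that \eqref{eq_difference} is at most $\log \# \Gamma$.
The reverse inequality rests on the following Liouville property.

\begin{Claim}
For every $\alpha \in \Gamma$ we have $\int |h_\alpha - 1| \, d\td\nu_{\td x;s} \to 0$ as $s \to -\infty$.
\end{Claim}

\begin{proof}
Otherwise there are $c > 0$, times $s_k \to -\infty$ and subsets $E_k \subset \td\MM_{s_k}$ such that the functions $u_k(z) := \td\nu_{z;s_k}(E_k)$ satisfy $|u_k(\alpha.\td x) - u_k(\td x)| \geq c$.
These functions solve the heat equation and take values in $[0,1]$, so a subsequence converges locally smoothly to a solution $u$ on $\td\MM$.
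By (c) we have $\nabla u = 0$, and hence $\partial_\tf u = \triangle u = 0$.
As $\td\MM$ is connected, $u$ is constant, which is a contradiction.
\end{proof}

Let $S \subset \Gamma$ be a finite subset that contains the identity.
The function $\log \sum_{\alpha \in S} h_\alpha$ is non-negative.
By the claim, it is at least $\log \# S - o(1)$ on a set of $\td\nu_{\td x;s}$-measure $1 - o(1)$.
So the lower limit of \eqref{eq_difference} as $\tau \to \infty$ is at least $\log \# S$.
Taking the supremum over $S$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm_scale}.]
Let $S \subset \Gamma$ be a non-empty, finite set of elements with $|\alpha| < \infty$.
By \eqref{eq_KL}, applied on $\td\MM$ to lifts of loops, $\log h_\alpha$ is integrable and $\int \log h_\alpha \, d\td\nu_{\td x;s} \geq -|\alpha|^2/4\tau$ for $\alpha \in S$.
The function $(a_\alpha) \mapsto \log \sum_{\alpha \in S} e^{a_\alpha}$ is convex, so \eqref{eq_difference} and Jensen's inequality give
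\[ -\NN_x(\tau) \geq \int \log \Big( \sum_{\alpha \in S} h_\alpha \Big) \, d\td\nu_{\td x;s} \geq \log \sum_{\alpha \in S} \exp \Big( {-\frac{|\alpha|^2}{4\tau}} \Big). \]
This implies \eqref{eq_theta}.

For \eqref{eq_length}, let $\td\gamma : \IR \to \td\MM_t$ be a lift of $\gamma$.
Then $\td\gamma(a+1) = \alpha.\td\gamma(a)$ for some $\alpha \in \Gamma$ of infinite order.
For $y \in \td\MM_s$ set
\[ p_y(a) := \td K(\td\gamma(a);y), \qquad \bar p_y(a) := \sum_{k \in \IZ} p_y(a+k), \qquad m_y := \int_\IR p_y \, da. \]
Let $U \subset \td\MM_s$ be a measurable fundamental domain for $\langle \alpha \rangle$.
A non-negative function of $(a,y)$ that is invariant under $(a,y) \mapsto (a+1,\alpha.y)$ has the same integral over $\IR \times U$ as over $[0,1] \times \td\MM_s$.
Hence $\int_U m_y \, dg_s = 1$, and by \eqref{eq_Fisher} and \eqref{eq_difference}
\[ \int_U \int_\IR \frac{(p'_y)^2}{p_y} \leq \frac{L^2}{2\tau}, \qquad \int_U \int_\IR p_y \log \frac{\bar p_y}{p_y} \leq - \int_0^1 \NN_{\gamma(a)}(\tau) \, da . \]
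For almost every $y$ with $m_y > 0$ and for every $\la > 0$, the Euclidean logarithmic Sobolev inequality on $\IR$ states that
\[ m_y \Big( 1 + \frac12 \log(4\pi\la) \Big) \leq \la \int_\IR \frac{(p'_y)^2}{p_y} + \int_\IR p_y \log \frac{m_y}{p_y}. \]
In the last integral we may replace $m_y$ by $\bar p_y$, because $\log (m_y/\bar p_y) \leq m_y/\bar p_y - 1$ and $\int_\IR p_y/\bar p_y \leq 1$.
Integrating over $U$ and choosing $\la = \tau/L^2$ gives
\[ \frac12 + \frac12 \log \frac{4\pi\tau}{L^2} \leq - \int_0^1 \NN_{\gamma(a)}(\tau) \, da, \]
which is \eqref{eq_length}.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{Thm_complete}, \ref{Thm_singular}.]
We have shown that every connected, ancient, tame spacetime satisfies
\[ \# \pi_1(\MM) \leq \exp \Big( {- \limsup_{\tau \to \infty} \NN_x(\tau)} \Big) \qquad \text{for all} \quad x \in \MM. \]
Apply this to $M \times \IR_{\leq 0}$, to $\RR$ and to $\RR_{<t}$.
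The second hypothesis of Theorem~\ref{Thm_complete} implies the first by Lemma~\ref{Lem_mu}.
\end{proof}

\begin{proof}[Proof of Corollaries~\ref{Cor_blowup}, \ref{Cor_threshold}.]
In the setting of Corollary~\ref{Cor_blowup}, Perelman's monotonicity formula \cite{Per02} and \cite[Proposition~5.2]{Bam20a} show that $\mu(g'_{t_i - \tau},\tau)$ and $\NN_{x_i,t_i}(\tau)$ are at least $\mu(g'_0,t_i)$ for all $\tau \in (0,t_i]$.
Moreover, $\mu(g'_0,t_i) \to \mu(g'_0,T)$.
The first bound passes to smooth limits by transplanting test functions.
The second passes to $\IF$-limits by \cite[Theorem~2.10]{Bam20b}.
So Theorems~\ref{Thm_complete} and \ref{Thm_singular} apply.

For Corollary~\ref{Cor_threshold}, suppose that finitely many loops at $x$, each of length at most $L$, generate an infinite group.
This group contains an element of word length $k$ for every $k \geq 0$.
So \eqref{eq_theta} gives
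\[ \exp \big({-\NN_x(\tau)}\big) \geq \sum_{k=0}^\infty \exp \Big( {-\frac{k^2 L^2}{4\tau}} \Big) \geq \frac{\sqrt{\pi\tau}}{L} \]
for all $\tau > 0$, in contradiction to \eqref{eq_threshold}.
\end{proof}

\appendix
\section{Comparison of the non-collapsing conditions}
The following relation between the two entropies is well known for flows with bounded curvature.
Entropy formulas on complete flows without such a bound were recently obtained by Huang and Peng \cite{HP26}.
We only need an inequality, which has a short proof.

\begin{Lemma} \label{Lem_mu}
Let $(M,(g_t)_{t \leq 0})$ be an ancient Ricci flow with complete time-slices and let $x \in M \times \{0\}$.
Then
\[ \limsup_{\tau \to \infty} \NN_x(\tau) \geq \liminf_{\tau \to \infty} \mu(g_{-\tau},\tau). \]
\end{Lemma}

\begin{proof}
By \cite{Che09} we have $R \geq 0$.
Write $K = K(x;\cdot)$ and
\[ E(\tau) := \int_M \big( |\nabla f|^2 + R \big) \, d\nu_{x;-\tau} \in [0,\infty]. \]
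Fix $0 < \tau_1 < \tau_2$.
By Propositions~\ref{Prop_tame} and \ref{Prop_Nash}, there is a constant $C_1$ such that $h := f + C_1$ satisfies $h \geq 0$ and $\int h \, d\nu_{x;-\tau} \leq C_1 + \frac n2$ for $\tau \in [\tau_1,\tau_2]$.
With $\square^* = -\partial_t - \triangle + R$ we have
\[ \square^* (hK) = \Big( |\nabla f|^2 + R - \frac{n}{2\tau} \Big) K. \]
Let $\eta$ be the compactly supported cutoff function from Case (C) of the proof of Proposition~\ref{Prop_tame}, for the interval $[-\tau_2,0]$.
It is Lipschitz and, since distance functions are semi-concave away from their basepoint, it satisfies \eqref{eq_eta} in the sense of distributions.
Testing the last identity with $\eta^2$ gives
\[ \int_M \eta^2 h \, d\nu_{x;-\tau} \bigg|_{\tau = \tau_1}^{\tau = \tau_2} \geq \int_{\tau_1}^{\tau_2} \int_M \eta^2 \Big( |\nabla f|^2 + R - \frac{n}{2\tau} \Big) \, d\nu_{x;-\tau} \, d\tau - \frac{C}{A^2}. \]
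Letting $A \to \infty$, we obtain
\[ \NN_x(\tau_2) - \NN_x(\tau_1) \geq \int_{\tau_1}^{\tau_2} \Big( E(\tau) - \frac{n}{2\tau} \Big) \, d\tau . \]
In particular, $E(\tau) < \infty$ for almost every $\tau$.
For such $\tau$, we use the normalization of $\eta^2 K$ as a test density for $\mu$ and let $A \to \infty$.
This gives $\mu(g_{-\tau},\tau) \leq \tau E(\tau) + \NN_x(\tau) - \frac n2$, and therefore
\[ \NN_x(\tau_2) - \NN_x(\tau_1) \geq \int_{\tau_1}^{\tau_2} \frac{\mu(g_{-\tau},\tau) - \NN_x(\tau)}{\tau} \, d\tau . \]
If the lemma were false, then for a fixed large $\tau_1$ the right-hand side would tend to $\infty$ as $\tau_2 \to \infty$.
This contradicts Proposition~\ref{Prop_Nash}.
\end{proof}

\begin{thebibliography}{Bam20b}

\bibitem[And90]{And90} M.~T. Anderson, \emph{On the topology of complete manifolds of non-negative Ricci curvature}, Topology \textbf{29} (1990), 41--55.

\bibitem[BGL14]{BGL14} D.~Bakry, I.~Gentil and M.~Ledoux, \emph{Analysis and geometry of Markov diffusion operators}, Springer, 2014.

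\bibitem[Bam20a]{Bam20a} R.~H. Bamler, \emph{Entropy and heat kernel bounds on a Ricci flow background}, arXiv:2008.07093.

\bibitem[Bam20b]{Bam20b} R.~H. Bamler, \emph{Structure theory of non-collapsed limits of Ricci flows}, arXiv:2009.03243.

\bibitem[Bam21]{Bam21} R.~H. Bamler, \emph{On the fundamental group of non-collapsed ancient Ricci flows}, arXiv:2110.02254.

\bibitem[Bam23]{Bam23} R.~H. Bamler, \emph{Compactness theory of the space of super Ricci flows}, Invent. Math. \textbf{233} (2023), 1121--1277; arXiv:2008.09298.

\bibitem[BNS25]{BNS25} E.~Bru\`e, A.~Naber and D.~Semola, \emph{Fundamental groups and the Milnor conjecture}, Ann. of Math. \textbf{201} (2025), 225--289.

\bibitem[Che09]{Che09} B.-L. Chen, \emph{Strong uniqueness of the Ricci flow}, J. Differential Geom. \textbf{82} (2009), 363--382.

\bibitem[Che17]{Che17} L.-J. Cheng, \emph{Diffusion semigroup on manifolds with time-dependent metrics}, Forum Math. \textbf{29} (2017); arXiv:1211.3621.

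\bibitem[CH21]{CH21} B.~Choi and R.~Haslhofer, \emph{Ricci limit flows and weak solutions}, arXiv preprint, 2021.

\bibitem[HZ26]{HZ26} M.~Hallgren and J.~Zhang, \emph{Singular K\"ahler--Ricci shrinkers and polarized Fano fibrations}, arXiv:2605.25213.

\bibitem[HP26]{HP26} S.~Huang and Z.~Peng, \emph{Pseudolocality and strong uniqueness for complete Ricci flows}, arXiv:2610.18364.

\bibitem[KP11]{KP11} K.~Kuwada and R.~Philipowski, \emph{Non-explosion of diffusion processes on manifolds with time-dependent metric}, Math. Z. \textbf{268} (2011), 979--991.

\bibitem[Li86]{Li86} P.~Li, \emph{Large time behavior of the heat equation on complete manifolds with non-negative Ricci curvature}, Ann. of Math. \textbf{124} (1986), 1--21.

\bibitem[Per02]{Per02} G.~Perelman, \emph{The entropy formula for the Ricci flow and its geometric applications}, arXiv:math/0211159.

\bibitem[Wan10]{Wan10} F.-Y. Wang, \emph{Harnack inequalities on manifolds with boundary and applications}, J. Math. Pures Appl. \textbf{94} (2010), 304--321.

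\bibitem[Wyl08]{Wyl08} W.~Wylie, \emph{Complete shrinking Ricci solitons have finite fundamental group}, Proc. Amer. Math. Soc. \textbf{136} (2008), 1803--1806.

\bibitem[Yok09]{Yok09} T.~Yokota, \emph{Perelman's reduced volume and a gap theorem for the Ricci flow}, Comm. Anal. Geom. \textbf{17} (2009), 227--263.

\end{thebibliography}

\end{document}
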